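\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs\nolinenumbers
\title{A Dichotomy for First-Order Logic with Counting}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOC}{\mathsf{FOC}}
\newcommand{\cgFOC}{\mathsf{cgFOC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pred}{\mathsf{P}}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for first-order logic with counting ($\FOC$) on nowhere dense classes of relational structures. Unless exchanging one numerical predicate produces a subformula of unbounded Vapnik--Chervonenkis (VC) dimension, a formula admits constant-time query answering and constant-delay enumeration after almost-linear-time preprocessing. The only obstruction is a large grid of arguments on which the counting terms below a predicate take pairwise distinct values. The tractable side contains the clique-guarded fragment $\cgFOC$ and is strictly more expressive. On classes of bounded degree, it contains all of $\FOC$.

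The algorithm rests on a form of quantifier elimination for nowhere dense classes: in a nowhere dense expansion, every first-order formula is a linear combination of counts of conjunctive patterns. We also show that the same obstruction characterises bounded VC dimension on every monadically dependent graph class.
\end{abstract}

\section{Introduction}

For first-order logic ($\FO$), bounded VC dimension and efficient evaluation go together. On nowhere dense classes, formulas have bounded VC dimension~\cite{AA,PST}, sentences can be decided in almost linear time~\cite{GKS}, and query results can be enumerated with constant delay~\cite{SSV}. Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT26} recently proved that model checking is fixed-parameter tractable on all \emph{monadically dependent} graph classes. These are the classes on which all formulas have bounded VC dimension, even after the vertices are coloured.

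\paragraph*{First-order logic with counting}
The logic $\FOC$ of Kuske and Schweikardt~\cite{KS} can count the solutions of a formula and apply arbitrary numerical predicates to the results. It is tractable on classes of bounded degree~\cite{KS}, but not on trees~\cite{GS}. This has led to a search for large tractable fragments. In $\FOC_1$, the terms below a predicate have at most one free variable in total~\cite{GS}. Toru\'nczyk~\cite{Tor} studied guarded aggregation on classes of bounded expansion.

Van Bergerem, Lange, and Schweikardt~\cite{BLS} introduced $\cgFOC$, where the free variables below a predicate must form a clique in the Gaifman graph. They bounded its VC dimension on nowhere dense classes and gave algorithms for classes of locally bounded expansion. Grouped counting has since been treated on nowhere dense classes~\cite{BS26}; see also~\cite{BGLS}. The paper~\cite{BLS} further shows that guards of distance two make the logic intractable. This rules out one extension. It does not tell us where the boundary lies, or whether bounded VC dimension still implies tractability in the presence of counting.

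\paragraph*{Our contributions}
We answer both questions for every nowhere dense class. The fragments $\FOC_1$ and $\cgFOC$ restrict the terms to which a predicate is applied, but they allow every predicate. We adopt this as the definition of tameness. A \emph{comparison} is a subformula $\gamma\land\Pred(t_1,\dots,t_\ell)$, where the guard $\gamma$ is an arbitrary formula. An expression is \emph{robust} on a class if each of its comparisons has bounded VC dimension on the class, whichever predicate is put in place of $\Pred$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\K$ be a nowhere dense class of relational structures, let $\xi(\bar x)$ be an $\FOC$ formula or counting term that is robust on $\K$, and let $\varepsilon>0$. There is an algorithm that preprocesses a given $\A\in\K$ in time $O(|A|^{1+\varepsilon})$ and then evaluates $\xi$ on any given tuple in constant time. If $\xi$ is a formula, the algorithm also enumerates its solutions in lexicographic order with constant delay.
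\end{theorem}

This covers every fragment of bounded VC dimension that is closed under passing to comparisons and exchanging their predicates. It goes beyond clique guards: some formula is robust on all nowhere dense graph classes and is not expressible in $\cgFOC$ (\cref{prop:strict}).

Robustness has a combinatorial description. A \emph{rainbow grid} of order $m$ for a comparison is an $m\times m$ product of assignments that satisfy the guard and give pairwise distinct values to $(t_1,\dots,t_\ell)$. An expression is \emph{narrow} on a class if its rainbow grids have bounded order.

\begin{theorem}\label{thm:char}
Let $\K$ be a nowhere dense class of relational structures or a monadically dependent class of graphs. An $\FOC$ expression is robust on $\K$ if and only if it is narrow on $\K$.
\end{theorem}

To prove \cref{thm:main}, we translate narrow formulas into first-order formulas over a nowhere dense expansion of the input (\cref{thm:qe}). The translation is of interest already for $\FO$. It writes the truth value of each formula as a linear combination of counts of conjunctive patterns. The quantifier elimination known for classes of bounded expansion~\cite{DKT} does not extend to nowhere dense classes~\cite{GJOSV}, and our normal form is a substitute for it. In \cref{sec:learning}, we apply it to agnostic PAC learning.

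Several ingredients have earlier sources. Linear combinations of pattern counts are standard in counting complexity~\cite{CDM}. We use the acyclic joins of Yannakakis~\cite{Yan} and the semi-ladders of Fabia\'nski et al.~\cite{FPST}; for existential positive formulas, see also~\cite{MS}. Our decomposition into irreducible sets imitates the one for algebraic varieties and is related to the covering algorithms of Langerman and Morin~\cite{LM}. The argument for dense classes develops the rank lemma of~\cite{BLS}.

\section{Preliminaries}

\paragraph*{Graphs and Relational Structures}
Signatures are finite and relational, and structures are finite, except in one compactness argument. A structure $\A$ has universe $A$, ordered arbitrarily, and we put $n=|A|$. A \emph{clique tuple} is a tuple whose entries are pairwise equal or adjacent in the Gaifman graph.

A graph class is \emph{nowhere dense} if, for each $r$, there is a complete graph of which no $({\leq}r)$-subdivision is a subgraph of a member. A class of structures is nowhere dense if its Gaifman graphs are. Two tuples are \emph{$r$-separated} by a set $S$ if every path of length at most $r$ between them meets $S$. A graph is \emph{chordal} if every cycle of length at least four has a chord. A finite chordal graph has a tree decomposition into cliques, and its minimal vertex separators are cliques.

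\emph{Almost linear time} means time $O(n^{1+\varepsilon})$ for any fixed $\varepsilon>0$, on a random-access machine with words of $O(\log n)$ bits. Constants may depend on $\varepsilon$, the class, the signature, and the expression.

\paragraph*{First-Order Logic with Counting}
The \emph{counting terms} of $\FOC$ are built with $+$ and $\cdot$ from integers and terms $\#\bar y.\varphi$. The latter denote the number of tuples $\bar y$ that satisfy $\varphi$. \emph{Formulas} are built by the rules of $\FO$ and by applying predicates $\Pred\subseteq\mathbb Z^\ell$ to tuples $\bar t$ of counting terms. Algorithms access predicates through constant-time oracles. An \emph{expression} is a formula or a counting term. We write $[\varphi]\in\{0,1\}$ for the truth value of $\varphi$.

The VC dimension of $\varphi(\bar x,\bar y)$ in $\A$ is the largest size of a set of tuples all of whose subsets are cut out by sets $\{\bar w:\A\models\varphi(\bar v,\bar w)\}$. A formula has \emph{bounded VC dimension} on a class if this is bounded for every partition of its free variables.

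We use the following known results.

\begin{theorem}\label{thm:known}
The following hold on every nowhere dense class of structures.
\begin{alphaenumerate}
\item For all $r,d$ there is an $s$ such that, for every $q$, every sufficiently long sequence of $d$-tuples has $q$ members that are pairwise $r$-separated by one set of size at most $s$ \cite[Theorem~2.9]{PST}.
\item There are $O(n^{1+\varepsilon})$ clique tuples of each fixed length~\cite{BLS}.
\item If the graphs defined by a fixed $\FO$ formula exclude some $K_{q,q}$ as a subgraph, then they form a nowhere dense class~\cite{AA,Dvo}.
\item For a fixed $\FO$ formula, after almost-linear-time preprocessing, the lexicographically least solution that is at least a given tuple can be found in constant time \cite[Lemma~2.2, Theorem~2.3]{SSV}.
\item $\FO$ formulas have bounded VC dimension, and counting terms built from $\FO$ formulas have bounded graph dimension~\cite{BLS}.
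\end{alphaenumerate}
\end{theorem}

Part (d) includes constant-time testing and constant-delay enumeration. Graph dimension is needed only in \cref{sec:learning}.

\section{Narrow FOC}

We assume that every occurrence of a predicate comes with a designated guard and thus forms a comparison $\gamma\land\Pred(\bar t)$. This is no restriction, since $\gamma$ may be the formula `true'.

\begin{definition}
Let $Z$ be a finite set of variables and let $f$ be a function on a set $D\subseteq A^Z$. A \emph{rainbow grid of order $m$} for $f$ consists of a partition $Z=X\uplus Y$ and assignments $u_1,\dots,u_m\in A^X$ and $w_1,\dots,w_m\in A^Y$ such that all $u_iw_j$ lie in $D$ and the $m^2$ values $f(u_iw_j)$ are pairwise distinct.

For a comparison $\gamma\land\Pred(\bar t)$, we take its free variables for $Z$, the assignments satisfying $\gamma$ for $D$, and $\bar t$ for $f$. An expression is \emph{$m$-narrow on $\A$} if none of its comparisons has a rainbow grid of order $m$ in $\A$. It is \emph{narrow on $\K$} if one $m$ works for all $\A\in\K$.
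\end{definition}

\begin{example}
Every $\FOC_1$ expression is $2$-narrow. Every $\cgFOC$ expression is narrow on nowhere dense classes, since a large rainbow grid under a clique guard yields a large biclique in the Gaifman graph. On a class of bounded degree, every expression is narrow: by Hanf locality~\cite{KS}, a term takes boundedly many values in each structure.

Guards need not be sparse. Suppose that the left vertices of a bipartite graph have nested neighbourhoods. The number of common neighbours of two left vertices is $\min(\deg x,\deg y)$, and this function has no rainbow grid of order $2$.
\end{example}

\begin{example}\label{ex:square}
Let $\gamma(x,y)$ say that $x\neq y$ and that there are distinct $u,v$ whose common neighbours are exactly $x$ and $y$. Consider $\gamma\land\Pred(\deg x,\deg y)$. It compares vertices at distance two, but it is narrow on every nowhere dense graph class. Indeed, by \cref{thm:known}(a), a large rainbow grid contains many pairs $\{x,y\}$ that avoid one small set $S$ and are $2$-separated by it. Their witnesses $u,v$ lie in $S$, and each pair $\{u,v\}$ serves only one pair $\{x,y\}$.
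\end{example}

\begin{proposition}\label{prop:strict}
There are a predicate $\Pred$ and a nowhere dense graph class on which the formula from \cref{ex:square} is not equivalent to any $\cgFOC$ formula.
\end{proposition}

The proof is in Appendix~\ref{app:strict}. One direction of \cref{thm:char} holds on all classes.

\begin{lemma}\label{lem:easy}
An expression that is robust on a class is narrow on it.
\end{lemma}
\begin{proof}
Suppose that some comparison has rainbow grids of all orders. We may assume that they use the same partition of the variables. Choose grids $R_1,R_2,\dots$, where $R_d$ has order $2^d$, with pairwise disjoint sets of values. This is possible because a value occurs at most once in a grid, so finitely many values can be avoided by deleting boundedly many rows. We can now prescribe a predicate independently on all entries of all these grids. Choose it so that the rows of $R_d$ cut out all subsets of $d$ columns.
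\end{proof}

\begin{remark}
In the oracle model, bounded VC dimension for the given predicates would not suffice in \cref{thm:main}. Consider $\Pred(\deg x_1,\dots,\deg x_k)$ on a union of stars with $2,\dots,N+1$ leaves, where $\Pred\subseteq\{2,\dots,N+1\}^k$ has at most one element. The VC dimension is at most $1$ and $n=O(N^2)$, but deciding whether there is a solution takes $N^k$ oracle calls in the worst case.
\end{remark}

\section{Quantifier Elimination on Nowhere Dense Classes}\label{sec:qe}

A \emph{pattern} $F$ is a conjunction of relational atoms and equalities on a finite set of variables. In the \emph{graph of $F$}, two variables are adjacent if they occur in a common atom. We call $F$ \emph{chordal} if this graph is. We use four kinds of expressions built from patterns.
\begin{itemize}
\item A \emph{positive formula} is a finite, possibly empty, disjunction of formulas $\exists\bar y\,F$.
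\item A \emph{basic formula} has the form $F\land\neg E$, where $E$ is positive. Basic formulas are closed under conjunction.
\item A \emph{normal formula} is a finite disjunction of formulas $\exists\bar y\,\theta$, where $\theta$ is basic.
\item A \emph{pattern sum} is a rational linear combination of terms $\#\bar y.F$. Pattern sums are closed under addition, multiplication, and summation over a variable.
\end{itemize}

Throughout this section, the input $\A$ ranges over all structures of a fixed signature whose Gaifman graph $G$ lies in a fixed nowhere dense class $\C$. An \emph{enrichment} is an almost-linear-time algorithm that expands $\A$ by finitely many relations, so that the new Gaifman graph lies in another fixed nowhere dense class. It may also tabulate functions on clique tuples. A table can be read in constant time if it is stored as a trie of fan-out $n^\delta$, for small $\delta>0$. Enrichments can be composed. A statement holds \emph{after enrichment} if it holds in all outputs of some enrichment. The formulas in such statements never depend on $\A$.

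\begin{theorem}\label{thm:qe}
Let $\xi$ be an $\FOC$ expression and $m\geq2$. After enrichment, $\xi$ is equal to a pattern sum and, if it is a formula, also equivalent to a normal formula, unless the enrichment reports correctly that $\xi$ is not $m$-narrow on $\A$.
\end{theorem}

Thus, the algorithm needs no promise on its input. For first-order formulas, the exception never occurs.

\paragraph*{Chordal patterns}
The first step is to give every short cycle a chord while staying nowhere dense.

\begin{lemma}\label{lem:chords}
For every $k\geq4$, there are a number $M$ and an $\FO$ formula that defines a supergraph $G^+$ of each $G\in\C$, such that the graphs $G^+$ form a nowhere dense class and
\begin{romanenumerate}
\item two vertices joined in $G$ by $M$ internally disjoint paths of length at most $k$ are adjacent in $G^+$, and
\item every cycle of $G$ of length between $4$ and $k$ has a chord in $G^+$.
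\end{romanenumerate}
\end{lemma}

The proof is in Appendix~\ref{app:chords}. We write $x\sim y$ for `equal or adjacent in $G^+$'. Adding this relation is an enrichment, by \cref{thm:known}(b) and (d). Each application of the lemma uses a fresh symbol $\sim$.

\begin{lemma}\label{lem:chordal}
Let $F$ be a pattern.
\begin{alphaenumerate}
\item After enrichment, $F$ is equivalent to a disjunction of chordal patterns that have the same variables and contain $F$.
\item If $F=F(\bar x,\bar y)$ and $\bar x$ is a clique in the graph of $F$, then $\#\bar y.F$ can be tabulated on all clique tuples in almost linear time.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
We use induction on the number of non-edges in the graph of $F$. If $F$ is chordal, then (a) is trivial. For (b), take a tree decomposition into cliques with root bag $\bar x$ and count by dynamic programming. Only clique tuples have to be considered at each bag.

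Otherwise, the graph of $F$ has a chordless cycle. Apply \cref{lem:chords} with $k$ the length of this cycle. In every solution, two non-consecutive variables of the cycle are related by $\sim$. This follows from (ii) if their values are pairwise distinct, and it is immediate otherwise. Hence, $F$ is equivalent to the disjunction of the patterns $F\land z\sim z'$ over all non-edges $zz'$. Induction gives (a). Induction and inclusion--exclusion give (b).
\end{proof}

The next three lemmas are proved in Appendices~\ref{app:ladder}--\ref{app:hit}. The first is a chain condition. The second uses it to keep only boundedly many witnesses for an existential quantifier.

\begin{lemma}\label{lem:ladder}
For every positive formula $E(\bar u,\bar w)$, there is a bound on the length of sequences $(u_i,w_i)_i$ in $\A$ with $E(u_i,w_j)$ for all $i<j$ and $\neg E(u_j,w_j)$ for all $j$.
\end{lemma}

\begin{lemma}\label{lem:ind}
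If $\varphi$ is a normal formula, then $[\varphi]$ is a pattern sum after enrichment.
\end{lemma}

The third lemma says that basic formulas can certify that a tuple meets all short paths between two elements. Let $\chi_k(x,x',\bar h)$ express the following: whenever consecutive members of $x,y_1,\dots,y_k,x'$ are equal or adjacent in $G$, some $y_i$ occurs in $\bar h$.

\begin{lemma}\label{lem:hit}
Let $k\geq1$. After enrichment, there are a binary relation $\approx$ and finitely many basic formulas $\theta_i(x,x',\bar h_i)$, each implying $\chi_k(x,x',\bar h_i)$, such that all pairs satisfy
\[x\approx x'\ \lor\ \bigvee_i\exists\bar h_i\,\theta_i(x,x',\bar h_i).\]
Here, $\chi_k$ refers to the Gaifman graph before the enrichment.
\end{lemma}

\paragraph*{From sums to polynomials}
A \emph{weight} of a pattern $F$ is a tabulated integer function applied to variables that form a clique in the graph of $F$. Its value on tuples other than clique tuples is $0$. A \emph{case} for a tuple $\bar t(\bar x)$ of pattern sums is a basic formula $\theta(\bar x,\bar y)=F\land\neg E$, together with a tuple $\bar p$ of rational polynomials in weights of $F$, such that $\theta$ implies $\bar t=\bar p$.

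\begin{lemma}\label{lem:cases}
After enrichment, every tuple of pattern sums has finitely many cases $(\theta,\bar p)$ such that every $\bar x$ satisfies $\exists\bar y\,\theta$ for one of them.
\end{lemma}
\begin{proof}
By conjoining cases with disjoint extra variables, we can form sums, products, and tuples. An atom $\alpha$ has the cases $(\alpha,1)$ and $(\neg\alpha,0)$. We treat terms $\#\bar z.F$ by induction on $k=|\bar z|$. After factorising, we may assume that $\bar z$ is non-empty and connected in the graph of $F$, and that each free variable has a neighbour in $\bar z$. Apply \cref{lem:hit}.

The first case is that all pairs of free variables are related by $\approx$. Then the term itself is a weight, and \cref{lem:chordal}(b) tabulates it.

Otherwise, $\theta_i(x,x',\bar h)$ holds for some free variables $x,x'$, some $i$, and some $\bar h$. The graph of $F$ has a path from $x$ to $x'$ through $\bar z$. Hence, every solution satisfies an equality $z_a=h_b$. By inclusion--exclusion over these equalities, the term equals a linear combination of terms with free variables among $\bar x,\bar h$ and with fewer than $k$ counted variables. We apply the induction hypothesis to them and conjoin the resulting cases with $\theta_i$.
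\end{proof}

\paragraph*{Eliminating a predicate}
The following lemma is the core of the proof. It shows that the value of a function without large rainbow grids is always determined by one clique tuple and a bounded amount of further information.

\begin{lemma}\label{lem:elim}
Let $\bar t$ be a tuple of pattern sums, let $m\geq2$, and let $\Pred$ be a predicate. After enrichment, $\Pred(\bar t)$ is equivalent to a normal formula, unless the enrichment reports correctly that $\bar t$ has a rainbow grid of order $m$. Neither the formula nor the time bound depends on $\Pred$.
\end{lemma}
\begin{proof}
By \cref{lem:cases}, it suffices to express $\theta\land\Pred(\bar p)$ for one case, where $\theta=F\land\neg E$. By \cref{lem:chordal}(a), we may assume that $F$ is chordal. A rainbow grid for $\bar p$ on the solutions of $\theta$ restricts to one for $\bar t$. Let $D$ bound the degrees in $\bar p$, and put $M=m^4$.

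\emph{Irreducible sets.}
Let $Z$ be a set of variables of $F$. A \emph{test} on $Z$ is a subset of $A^Z$ of one of two kinds:
\begin{itemize}
\item $\{u:E(uw)\}$, where $w$ is any assignment to the remaining variables;
\item $\{u:q(u)=0\}$, where $q$ is a rational polynomial of degree at most $D$ in those weights from $\bar p$ whose variables lie in $Z$.
\end{itemize}
In particular, $\emptyset$ and $A^Z$ are tests. There is a constant $h$ that bounds the length of every sequence $(u_i,\Theta_i)_i$ in which each $\Theta_i$ is a union of $M$ tests and
\begin{equation}\label{eq:chain}
u_i\in\Theta_j\text{ for all }i<j,\qquad u_j\notin\Theta_j\text{ for all }j.
\end{equation}
Indeed, Ramsey's theorem reduces this to single tests of one kind. For the first kind, use \cref{lem:ladder}. For the second, the vectors of monomials evaluated at the $u_i$ are linearly independent.

Call a non-empty set $X\subseteq A^Z$ \emph{irreducible} if, whenever $M$ tests cover $X$, one of them contains $X$.

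\begin{claim}\label{cl:prod}
Let $X_1,\dots,X_j$ be irreducible, and let $\Phi_1,\dots,\Phi_M$ be proper subsets of $\prod_iX_i$. Suppose that fixing all coordinates but one turns each $\Phi_l$ into the restriction of a test. Then the $\Phi_l$ do not cover the product.
\end{claim}
\begin{claimproof}
Choose points $a^l\notin\Phi_l$ in the product. Since $X_1$ is irreducible, it has an element outside the $M$ proper subsets $\{x:(x,a^l_2,\dots,a^l_j)\in\Phi_l\}$. Make this element the first coordinate of every $a^l$. Continue with the other coordinates. In the end, all $a^l$ are equal.
\end{claimproof}

\begin{claim}\label{cl:group}
Every finite family of irreducible subsets of $A^Z$ can be partitioned into at most $K=M^h$ subfamilies with irreducible unions.
\end{claim}
\begin{claimproof}
If the union is not irreducible, it is covered by $M$ tests none of which contains it. Each member of the family lies in one of these tests. Split the family accordingly and recurse. Along a branch of the recursion, each test contains all later unions and misses a point of the preceding one. Read backwards, the branch gives a sequence as in \eqref{eq:chain}. So the depth is at most $h$.
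\end{claimproof}

\emph{Cells.}
Fix a tree decomposition of the graph of $F$ into cliques. A \emph{bag tuple} at a node is an assignment to its bag that is a clique tuple and satisfies all atoms of $F$ within the bag. For a directed tree edge $e=(\tau,\tau')$, let $S_e$ be the intersection of the two bags, and let $Z_e$ be the union of the bags on the side of $\tau$. A \emph{partial solution} for $e$ is an assignment to $Z_e$ that gives a bag tuple at every node on that side.

For each $e$ and each assignment $s$ to $S_e$, we partition the partial solutions extending $s$ into at most $K$ irreducible sets. We call these \emph{cells} and number them. We proceed by induction on the size of the side of $\tau$. Let $e_1,\dots,e_j$ be the edges entering $\tau$ from nodes other than $\tau'$. A \emph{box} is a set
\[\{\beta\}\times U_1\times\dots\times U_j\]
of partial solutions, where $\beta$ is a bag tuple at $\tau$ extending $s$, and $U_i$ is a cell for $e_i$ and the restriction of $\beta$ to $S_{e_i}$. The boxes partition the partial solutions extending $s$.

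The variables of a weight lie in one bag. Therefore, fixing $\beta$ and all factors but $U_i$ turns a test on $Z_e$ into a test on $Z_{e_i}$. By \cref{cl:prod}, boxes are irreducible. We group them into cells by \cref{cl:group}.

A \emph{full box} at $\tau$ is defined like a box, but with all edges entering $\tau$. Its members are solutions of $F$.

\begin{claim}\label{cl:const}
If $\bar p$ has no rainbow grid of order $m$ on the solutions of $\theta$, then each solution of $\theta$ lies in a full box on which $\bar p$ is constant.
\end{claim}
\begin{claimproof}
Fix a solution $a$ of $\theta$ and a tree edge. The restrictions of $a$ to the two sides lie in cells $U$ and $W$. All pairs in $U\times W$ are solutions of $F$, and at least one of them violates $E$.

Suppose that, on $U\times W$, the function $\bar p$ depends on both arguments. On $U^m\times W^m$, consider the conditions
\[E(u_iw_j)\qquad\text{and}\qquad\bar p(u_iw_j)=\bar p(u_{i'}w_{j'})\quad\text{for }(i,j)\neq(i',j').\]
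There are at most $M$ of them, and none holds identically. For example, if $i\neq i'$, then changing $u_i$ alone can change the left side of the equation, but not the right side. In each equation, keep one coordinate of $\bar p$ for which it does not hold identically. By \cref{cl:prod}, some point violates all the conditions. This point is a rainbow grid, a contradiction.

So $\bar p$ is independent of one of the two sides. Direct the edge away from such a side, and do this for all edges. Some node $\tau$ has only incoming edges. Let $\{\beta\}\times\prod_iU_i$ be the full box at $\tau$ that contains $a$. The cell opposite to $U_i$ contains the box $\{\beta\}\times\prod_{l\neq i}U_l$. Hence, changing the $i$th factor never changes $\bar p$ on the full box. This holds for every $i$.
\end{claimproof}

\emph{The formula.}
We add two kinds of relations on bag tuples $\beta$. For each directed edge $e$ and all cell numbers $\bar c,c$, the relation $T_{e,\bar c,c}(\beta)$ says that the box given by $\beta$ and $\bar c$ exists and belongs to cell $c$. For each node $\tau$, the relation $Q_{\tau,\bar c}(\beta)$ says that the full box given by $\beta$ and $\bar c$ exists and that $\bar p$ is constant on it, with a value in $\Pred$. The Gaifman graph does not change.

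For every node $\tau$ and every labelling of the directed tree edges by cell numbers, conjoin $\theta$, the corresponding $T$-atoms for all directed edges, and the corresponding $Q$-atom at $\tau$. Let $\psi_\Pred$ be the disjunction of these basic formulas. The $T$-atoms force the labelling to name the cells of the given solution. So $\psi_\Pred$ defines the solutions of $\theta\land\Pred(\bar p)$ that lie in a full box on which $\bar p$ is constant.

We do the same for the predicate that is always true, and use \cref{thm:known}(d) to check whether every solution of $\theta$ lies in such a box. If so, $\psi_\Pred$ is the required formula. If not, we report a rainbow grid, which is correct by \cref{cl:const}.

\emph{Running time.}
A \emph{sample} of $X$ is a subset $\Sigma\subseteq X$ such that any $M$ tests covering $\Sigma$ also cover $X$. A minimal sample has size at most $h$, by \eqref{eq:chain}. A set is irreducible if and only if its sample is. A union of samples is a sample of the union. A product of samples is a sample of the corresponding box, as one sees by enlarging one factor at a time.

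Given a set $\Sigma$ of bounded size and a point $u$, we can decide in constant time whether some test contains $\Sigma$ and misses $u$. For the first kind of tests, apply \cref{thm:known}(d) to the formula
\[\exists w\,\Bigl(\neg E(uw)\land\bigwedge_{v\in\Sigma}E(vw)\Bigr).\]
For the second kind, this is linear algebra in bounded dimension. By trying all partitions into $M$ parts, we can therefore minimise a bounded sample and test it for irreducibility in constant time.

For each $e$ and $s$, we process the boxes one at a time and maintain at most $K$ groups, each with an irreducible union and a minimal sample. A new box starts a new group. When there are $K+1$ groups, \cref{cl:group} shows that some two or more of them have an irreducible union. We find these through their samples and merge them. Finally, $\bar p$ is constant on a full box if and only if it is constant on its sample. Apart from sorting and recording the merges, we spend constant time per box. There are almost linearly many boxes, by \cref{thm:known}(b).
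\end{proof}

\begin{proof}[Proof of \cref{thm:qe}]
We use structural induction. For a formula, it suffices to find a normal formula, since \cref{lem:ind} then provides the pattern sum. Atoms, disjunctions, and existential quantifiers are immediate. Counting terms are handled by the closure properties of pattern sums.

For $\neg\varphi$, apply \cref{lem:elim} to $[\varphi]$ and the predicate $\{0\}$. A function with two values has no rainbow grid of order $2$.

A comparison $\gamma\land\Pred(t_1,\dots,t_\ell)$ is a predicate applied to
\begin{equation}\label{eq:guard}
\bar t'=\bigl([\gamma],\ [\gamma]\cdot t_1,\ \dots,\ [\gamma]\cdot t_\ell\bigr).
\end{equation}
At most one entry of a rainbow grid for $\bar t'$ violates $\gamma$. So a grid of order $m+1$ for $\bar t'$ contains one of order $m$ for the comparison. Apply \cref{lem:elim} to $\bar t'$ and $m+1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
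By \cref{lem:easy}, the expression $\xi$ is narrow, so \cref{thm:qe} applies without exception. For a formula, use \cref{thm:known}(d) on its normal formula. For a term, apply \cref{lem:cases} to its pattern sum. Given a tuple, \cref{thm:known}(d) finds a case and values of $\bar y$ that satisfy it. We look up the weights and evaluate the polynomial.
\end{proof}

\begin{proof}[Proof of \cref{thm:char} for nowhere dense classes]
One direction is \cref{lem:easy}. Conversely, a comparison of a narrow expression stays narrow when its outer predicate is exchanged. By \cref{thm:qe}, it is then first-order definable over a nowhere dense class. Now apply \cref{thm:known}(e).
\end{proof}

\section{Narrow FOC on Dense Classes}\label{sec:dense}

A graph class is monadically dependent if every $\FO$ formula has bounded VC dimension on the vertex-coloured graphs from the class. By Baldwin and Shelah~\cite{BS85}, it suffices to check formulas $\psi(x,y)$ with two single variables. The same holds for classes of relational structures.

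A \emph{$k$-flip} of a graph is obtained by partitioning its vertices into at most $k$ parts and complementing the edges between some pairs of parts and within some parts. Monadically dependent classes are \emph{flip-breakable}~\cite{DMT24}: for every $r$ there is a $k$ such that, for every $q$, each sufficiently large vertex set has two subsets of size $q$ at distance greater than $r$ in some $k$-flip.

Fix a class of coloured graphs. Given a flip and a partition $Z_1,\dots,Z_j$ of a set of variables, call an assignment $(u_1,\dots,u_j)$ \emph{$r$-apart} if its parts have pairwise distance greater than $r$ in the flip.

A function on assignments is \emph{separable} if there is an $r$ such that, for every $k$, there is a $d$ with the following property. For every graph in the class, every $k$-flip, and every partition of the variables, the function agrees on $r$-apart assignments with a sum of $d$ products $f_1(u_1)\cdots f_j(u_j)$ of rational-valued functions. A formula is \emph{finitely separable} if, with the same quantifiers, each set $A^{Z_i}$ can be labelled with $d$ labels so that the labels of the $u_i$ determine the truth value on $r$-apart assignments.

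\begin{lemma}\label{lem:sep}
On every class of coloured graphs, every narrow formula is finitely separable.
\end{lemma}

The proof, in Appendix~\ref{app:dense}, adapts the irreducible sets from \cref{lem:elim}.

\begin{proof}[Proof of \cref{thm:char} for monadically dependent classes]
It remains to show that a narrow formula $\varphi$ has bounded VC dimension. We show that the class stays monadically dependent when we add the relation defined by $\varphi$. Let $\psi(x,y)$ be a first-order formula over the edge relation, colours, and $\varphi$. It is narrow, so it is finitely separable, say with radius $r$.

Suppose that $\psi$ cuts out all subsets of a large set of values of $x$. This set has large subsets $X,X'$ at distance greater than $2r$ in a $k$-flip. Choose distinct $a,b\in X$ with equal labels, and distinct $a',b'\in X'$ with equal labels. Some $y$ distinguishes both $a$ from $b$ and $a'$ from $b'$. But $y$ has distance greater than $r$ from $X$ or from $X'$, a contradiction.
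\end{proof}

\section{Learning Concepts Defined by Narrow FOC}\label{sec:learning}

Let $T$ be a finite set of counting terms $t(\bar x,\bar y)$ with the same $\bar y$. A \emph{hypothesis} $(t,\bar v)$ labels $\bar w$ by $t(\bar v,\bar w)$. In \emph{agnostic PAC enumeration}~\cite{BLS}, we draw labelled examples from an unknown distribution and list all hypotheses in the order of an estimate of their error. With a prescribed probability, all estimates must have a prescribed accuracy.

\begin{corollary}
Let the terms in $T$ be narrow on a nowhere dense class. Suppose that the rainbow grids of the functions $\bar v\mapsto t(\bar v,\bar w)$ have bounded order. Then agnostic PAC enumeration for $T$ is possible with almost-linear-time preprocessing and constant delay.
\end{corollary}
\begin{proof}
By \cref{thm:qe,thm:known}, the hypotheses have bounded graph dimension. So a constant number of examples $(\bar w_i,\lambda_i)$ makes all empirical errors accurate~\cite{BLS}. Mark the entries of the $\bar w_i$ by unary relations. Then each $t(\bar x,\bar w_i)$ is a pattern sum, and \cref{lem:elim} turns $t(\bar x,\bar w_i)=\lambda_i$ into an $\FO$ formula. For every set of examples, largest sets first, and every $t\in T$, enumerate the tuples $\bar v$ that agree with exactly these examples.
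\end{proof}

The additional assumption holds for all Boolean concepts, and for all terms on classes of bounded degree. Thus, the two settings for which \cite{BLS} achieves constant delay are instances of one criterion.

\section{Final Remarks}

Our algorithms are stated for a fixed expression. The exponent $1+\varepsilon$ does not depend on the expression, but we have not shown that the algorithm can be computed from it.

On monadically dependent classes, we have only characterised bounded VC dimension. We do not know whether all narrow formulas are fixed-parameter tractable there. We have also not settled the question from~\cite{BLS} on multiclass PAC enumeration for terms that have large rainbow grids in their parameters.

\appendix

\section{Proof of Proposition~\ref{prop:strict}}\label{app:strict}

For $d\geq8$, let $L$ be a $d$-regular graph of girth greater than $d$. Consider the right-angled Coxeter group generated by the vertices of $L$, with relations $v^2=1$ for all vertices and $uv=vu$ for all edges. Its Cayley graph is bipartite, any two vertices have at most two common neighbours, and every edge lies on exactly $d$ four-cycles. The group is residually finite. Hence, it has a finite quotient whose Cayley graph $G_d$ has the same labelled balls of radius $d$.

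A connected subgraph of $G_d$ with at most $d$ edges lifts to the infinite Cayley graph. It uses at most $d$ generators, and these induce a forest in $L$. The subgroup that they generate is an amalgam, along a tree, of groups of order at most $4$. The cosets of these groups form a tree decomposition of width at most $3$. So, for each $r$, only finitely many $G_d$ contain a $({\leq}r)$-subdivision of $K_5$. It follows that the class of all graphs obtained from the $G_d$ by attaching leaves is nowhere dense.

Let $\Pred$ be the edge relation of the Rado graph on $\mathbb N$. Let $e_d$ be the number of edges of $G_d$. The guard $\gamma$ defines the $de_d/2$ diagonals of four-cycles. By choosing the numbers of leaves, we can make $\gamma\land\Pred(\deg x,\deg y)$ define any set of diagonals. This gives $2^{de_d/2}$ relations on $V(G_d)$.

On the other hand, every $\cgFOC$ formula is equivalent to a fixed $\FO$ formula over an expansion with the same Gaifman graph~\cite{BLS}. Our graphs have no triangles, so such an expansion just labels the vertices and directed edges with boundedly many labels and adds boundedly many global bits. The relation defined on $V(G_d)$ is determined by these bits, the labels on $G_d$, and the numbers of leaves of each type at each vertex, counted up to a fixed threshold. There are only $2^{O(e_d)}$ possibilities, which is too few for large $d$. \qed

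\section{Proofs Omitted in Section~\ref{sec:qe}}

\subsection{Proof of Lemma~\ref{lem:chords}}\label{app:chords}

Take $s$ from \cref{thm:known}(a) for pairs and radius $2k$, and put $M=s+1$. Call the pairs described in (i) \emph{virtual edges}. Call a cycle of $G$ \emph{bare} if its length is between $4$ and $k$ and no edge or virtual edge is a chord of it. Let $G^+$ contain all edges, all virtual edges, and all pairs on a common bare cycle. This graph is first-order definable and satisfies (i) and (ii). By \cref{thm:known}(c), it remains to exclude large bicliques.

Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ form a large biclique in $G^+$. After discarding indices, the pairs $(a_i,b_i)$ are pairwise $2k$-separated by a set $S$ of size at most $s$, and they avoid $S$. Fix one index $j$. For $i\neq j$, the pair $a_ib_j$ is neither an edge nor a virtual edge, so it lies on a bare cycle $C_i$.

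Both arcs of $C_i$ from $a_i$ to $b_j$ meet $S$. Let $P_i$ be the subpath through $a_i$ between the first vertices of $S$ on the two arcs. Its ends are distinct and not consecutive on $C_i$. The interiors of the $P_i$ are pairwise disjoint, by $2k$-separation. If there are enough indices, then $M$ of these paths have the same ends. These ends form a virtual edge that is a chord of a bare cycle, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:ladder}}\label{app:ladder}

Let $r$ be the number of variables in $E$. Given a long sequence, we may assume that the tuples $u_iw_i$ are pairwise $r$-separated by a set $S$ of bounded size. For $i<j$, choose a disjunct $\exists\bar y\,F$ of $E$ and a solution $\alpha_{ij}$ of $F$ that witnesses $E(u_i,w_j)$. By Ramsey's theorem, there are $i<j<l$ such that $\alpha_{ij}$ and $\alpha_{jl}$ belong to the same pattern $F$, map the same variables into $S$, and agree on these variables.

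Delete these variables from the graph of $F$. By separation, no remaining component contains variables from both $\bar u$ and $\bar w$. Use $\alpha_{jl}$ on the components that meet $\bar u$, and use $\alpha_{ij}$ on all other variables. Each atom meets at most one component, so this is a solution of $F$. It witnesses $E(u_j,w_j)$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:ind}}\label{app:ind}

The truth value of a disjunction is a polynomial in the truth values of its disjuncts. So let $\varphi(\bar x)=\exists\bar y\,(F\land\neg E)$. We prove the lemma under the assumption that $[E]$ is a pattern sum after enrichment. This suffices: the assumption is trivial for the empty disjunction $E$, and that special case yields the lemma for all positive formulas.

We use induction on the number of non-edges in the graph of $F$. Apply \cref{lem:chords} with $k\geq4$ at least the number of variables of $F$. Let $E'$ be the disjunction of $E$ and the atoms $z\sim z'$ for all non-edges $zz'$. Then $\varphi$ is the disjunction of
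\[\varphi_0=\exists\bar y\,(F\land\neg E')\]
and the formulas $\exists\bar y\,(F\land z\sim z'\land\neg E)$. The induction hypothesis covers the latter. If $F$ is not chordal, then $\varphi_0$ is false, as in the proof of \cref{lem:chordal}. So assume that $F$ is chordal. We shall restrict the witnesses of $\varphi_0$ so that their number is bounded, but remains positive whenever $\varphi_0$ holds.

A \emph{block} is a non-empty connected set $Y$ of variables from $\bar y$ whose set $S$ of neighbours outside $Y$ is a clique in the graph of $F$. Some $y_Y\in Y$ is adjacent to all of $S$. To see this, consider a tree decomposition into cliques. The subtree occupied by $Y$ and the subtrees of the variables in $S$ intersect pairwise, so they have a common node.

Let $s$ be a clique tuple assigned to $S$. Call $u\in A^Y$ a \emph{candidate} if $su$ satisfies all atoms of $F$ that meet $Y$. Define a sequence $u_1,u_2,\dots$ as follows. Let $u_{j+1}$ be the lexicographically least candidate $u$ for which some assignment $w$ to all variables outside $Y$ satisfies
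\[\neg E'(uw)\land\bigwedge_{i\leq j}E'(u_iw).\]
Stop if there is none. By \cref{lem:ladder}, the sequence has bounded length. By \cref{thm:known}(d), it can be computed in constant time for each $s$.

For every $w$, the least candidate $u$ with $\neg E'(uw)$, if there is one, occurs in the sequence. Indeed, let $j\geq0$ be maximal with $E'(u_iw)$ for all $i\leq j$. Then $u_{j+1}$ exists and is at most $u$. It satisfies $\neg E'(u_{j+1}w)$, so it equals $u$.

Add a relation $R_Y$ that contains the tuples $(s,u_i(y_Y))$ for all $s$ and $i$. These are clique tuples, so this is an enrichment. Consider the pattern sum
\[c(\bar x)=\sum_{\bar y}\ [F]\cdot\bigl(1-[E']\bigr)\cdot\prod_{\text{blocks }Y}[R_Y(S,y_Y)].\]
If $\varphi_0(\bar x)$ holds, then its lexicographically least witness is also least on each block when all other variables are fixed. So this witness is counted. Thus, $c(\bar x)>0$ if and only if $\varphi_0(\bar x)$ holds.

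We claim that $c$ is bounded. Otherwise, the sunflower lemma gives arbitrarily many witnesses counted for one $\bar x$ with the following properties. Each variable is either constant on them or takes pairwise distinct values. The values of the non-constant variables in different witnesses are disjoint from each other and from the constant values. Let $Y$ be a component of the non-constant variables in the graph of $F$. Its neighbours $S$ are constant. Any two distinct values on $S$ are joined by many internally disjoint paths of length at most $k$. By \cref{lem:chords}(i), all values on $S$ are related by $\sim$. Since $E'$ fails, $S$ is a clique in the graph of $F$. So $Y$ is a block, and $R_Y$ allows only boundedly many values for $y_Y$, a contradiction.

If $b$ is a bound on $c$, then $[\varphi_0]=1-\prod_{i=1}^b(1-c/i)$ is a pattern sum. \qed

\subsection{Proof of Lemma~\ref{lem:hit}}\label{app:hit}

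Put $G_0=G$, and obtain $G_{i+1}$ from $G_i$ by \cref{lem:chords} with length bound $i+4$. Let $M_i$ be the number provided by the lemma. Adding finitely many $G_i$ is an enrichment.

Let $T$ be the first-order theory in the symbols $G_0,G_1,\dots$ which says that they are increasing loopless undirected graphs and that each step satisfies (i) and (ii). Our finite graphs give models of $T$. In this proof, we also allow infinite models. In every model, $G_\infty=\bigcup_iG_i$ is loopless and chordal. Adjacency below refers to $G_\infty$.

Call a basic formula $\theta(x,x',\bar h)$ \emph{sound} if it implies $\chi_k(x,x',\bar h)$ in all models of $T$. We show that, in every countable model, any two distinct non-adjacent elements satisfy $\exists\bar h\,\theta$ for some sound $\theta$. By compactness, finitely many sound formulas and one graph $G_i$ then cover all pairs of distinct elements. The lemma follows, with $\approx$ meaning `equal or adjacent in $G_i$'.

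Suppose that $a,a'$ are a counterexample in a countable model $\A$.

\emph{A path outside $\A$.}
Name all elements of $A$ by constants, and take new constants $y_1,\dots,y_k$. Extend $T$ by
\begin{itemize}
\item all atomic sentences true in $\A$, and the negations of all positive sentences false in $\A$;
\item the statement that consecutive members of $a,y_1,\dots,y_k,a'$ are equal or adjacent in $G_0$;
\item the sentences $y_i\neq b$ for all $i$ and all $b\in A$.
\end{itemize}
If a finite part of this theory were inconsistent, then its sentences of the first kind would form a sound basic formula that holds for $a,a'$ in $\A$. Here, $\bar h$ lists all elements of $A$ named in that finite part. So the theory has a model $\B$. It contains $\A$ as an induced substructure, and every positive sentence over $A$ that holds in $\B$ holds in $\A$. The walk through the $y_i$ contains an induced path
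\[a=c_0,\ c_1,\ \dots,\ c_l=a'\]
with $l\geq2$ and with all inner vertices outside $A$.

\emph{A path inside $\A$.}
Consider all atoms with parameters from $A$ that are satisfied by $(c_1,\dots,c_{l-1})$. Every finite conjunction of them has a solution in $\A$. Hence, an elementary extension $\A^*$ of $\A$ has a tuple $(a_1,\dots,a_{l-1})$ that satisfies all of them. With $a_0=a$ and $a_l=a'$, this is a walk. Take a shortest subsequence $0=j_0<\dots<j_q=l$ such that the elements $b_p=a_{j_p}$ form a walk. Then $b_0,\dots,b_q$ is an induced path.

This path lies in $A$. Otherwise, it has a segment with non-adjacent ends $u,v\in A$ and with all inner vertices outside $A$. Choose $i$ such that the segment is a path in $G_i$ of length at most $i+4$. By elementarity, for each finite subset of $A$, the structure $\A$ has such a path from $u$ to $v$ whose inner vertices avoid that subset. So there are $M_i$ internally disjoint such paths. By (i), $u$ and $v$ are adjacent, a contradiction.

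Thus, both paths lie in $\B$. For $0<p<q$, the element $b_p$ differs from $c_{j_p}$, which is not in $A$. It is also not adjacent to $c_{j_p}$. Indeed, an atom $G_i(c_{j_p},b_p)$ would give $G_i(a_{j_p},b_p)$, which is a loop.

\emph{The contradiction.}
We work in the finite chordal graph induced in $\B$ by the two paths. For $0<i<l$, let $K_i$ be a minimal separator of $c_{i-1}$ and $c_{i+1}$. It is a clique and contains $c_i$, so it contains no other $c_j$. Let $L_i$ be the component of $c_0$ after deleting $K_i$. It contains none of $c_i,\dots,c_l$. For $i<l-1$, the clique $K_{i+1}$ contains $c_{i+1}\notin K_i\cup L_i$, so it avoids $L_i$. Therefore,
\[L_1\subseteq L_2\subseteq\dots\subseteq L_{l-1}.\]

For $0<p<q$, we have $b_p\notin K_{j_p}$, since $b_p$ is neither equal nor adjacent to $c_{j_p}$. Starting from $b_0=c_0\in L_1$, induction on $p$ gives $b_p\in L_{j_p}$. So $b_{q-1}\in L_{l-1}$. Its neighbour $c_l$ is not in $K_{l-1}$ and therefore lies in $L_{l-1}$, a contradiction. \qed

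\section{Proof of Lemma~\ref{lem:sep}}\label{app:dense}

We show by simultaneous induction that narrow terms are separable and narrow formulas are finitely separable. The truth value of a finitely separable formula is separable. Atoms, Boolean connectives, integers, sums, and products are immediate. In the remaining cases, fix a $k$-flip and a partition of the set $Z$ of free variables, and put $N=|Z|$. Distances refer to the flip, and $B_r(u)$ is the set of vertices within distance $r$ of $u$. `Bounded' allows dependence on $k$, but radii will not depend on $k$.

\emph{Summation.}
Let $f$ be separable with radius $r$, with variables $Z\cup\{y\}$. Let $f^0$ be its sum of products when $y$ forms a part of its own, and let $f^i$ be the one when $y$ is added to $Z_i$. On $2r$-apart assignments to $Z$,
\[\sum_yf=\sum_yf^0+\sum_i\ \sum_{y\in B_r(u_i)}(f^i-f^0).\]
The right side is a bounded sum of products. Iterating this handles $\#$-terms.

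\emph{Existential quantification.}
Let $\varphi$ be finitely separable with radius $r$. Consider its labelling when $y$ forms a part of its own. For each label $c$, greedily choose vertices with label $c$ and pairwise distance greater than $2r$, until the set is maximal or has $N+1$ members. Let $Y$ be the union of these sets.

Suppose that a witness $y$ has distance greater than $3r$ from all $u_i$. Then some member of $Y$ with the same label has distance greater than $r$ from all $u_i$. If $N+1$ vertices were chosen, this follows from the pigeonhole principle. Otherwise, take a chosen vertex within distance $2r$ of $y$.

Hence, a $4r$-apart assignment satisfies $\exists y\,\varphi$ if and only if there is a witness in some $B_{3r}(u_i)$ or a witness in $Y\setminus\bigcup_iB_r(u_i)$. Both conditions are determined if the new label of $u_i$ records its old labels for the partitions involved, the set of old labels of the assignments $(u_i,y)$ with $y\in B_{3r}(u_i)$, and the set $Y\cap B_r(u_i)$.

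\emph{Comparisons.}
By \eqref{eq:guard}, it suffices to treat $\Pred(\bar t)$, where $\bar t$ is separable with radius $r\geq1$ and has no rainbow grid of order $m$. Let $\bar p$ be the corresponding tuple of sums of products. The \emph{feature vector} of $u_i$ lists $1$ and all factors in $\bar p$ that belong to $u_i$. Then $\bar p$ is linear in each feature vector. Put $M=m^4+(m+1)N^2$.

Let $X\subseteq A^{Z_i}$ and $1\leq\ell\leq N+2$. A variable is \emph{$\ell$-pinned} in $X$ if all its values on $X$ lie in one ball of radius $\ell r$. A subset of $X$ is \emph{small} if it is defined either by a linear equation on feature vectors that does not hold throughout $X$, or by requiring that a variable that is not $\ell$-pinned lies in a given ball of radius $\ell r$, for some $\ell$.

Start with $X=A^{Z_i}$. If $M$ small subsets cover $X$, partition $X$ accordingly and recurse. Each step lowers the dimension spanned by the feature vectors or pins a variable at a new level. So we obtain boundedly many \emph{cells}, none of which is covered by $M$ small subsets.

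Let $R=(4N+5)r$, and let $X_1\times\dots\times X_j$ be a product of cells that contains an $R$-apart assignment. We claim that $\bar p$ depends on at most one factor of this product. Suppose that it depends on the first factor and on another one.

Choose $\ell\leq N+1$ such that the same variables are $\ell$-pinned and $(\ell+1)$-pinned in their cells. Call these variables \emph{pinned}, and fix a centre of a ball of radius $\ell r$ for each. Values of pinned variables from different factors always have distance greater than $R-4\ell r\geq r$.

We choose $m$ assignments from each cell, one after another. Those from $X_1$ are the rows of a grid. The $b$th assignments from the other cells together form its $b$th column. We impose two requirements.
\begin{itemize}
\item The values of $\bar p$ on the grid are pairwise distinct. As in \cref{cl:const}, this means avoiding at most $m^4$ equations, none of which holds identically. The procedure from \cref{cl:prod} achieves this by avoiding at most $m^4$ small sets at each step.
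\item The value of each unpinned variable has distance greater than $(\ell+1)r$ from all centres and from all vertices of earlier assignments. This excludes at most $(m+1)N^2$ small sets at each step.
\end{itemize}
Both requirements can be met together, by the choice of $M$. The second makes all entries of the grid $r$-apart, so $\bar t=\bar p$ on them. We have found a rainbow grid for $\bar t$, which proves the claim.

Label $u_i$ by its cell and by one bit for each product of cells on which $\bar p$ is a function of the $i$th factor alone and whose $i$th factor contains $u_i$. The bit says whether the value at $u_i$ belongs to $\Pred$. These labels determine $\Pred(\bar t)$ on all $R$-apart assignments. \qed

\end{document}
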